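# Sharp global well-posedness for the Kawahara equation on the line and the circle

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Kawahara equation is globally well-posed in $H^s(\mathbb R)$ for $s\ge-2$ and in $H^s(\mathbb T)$ for $s>-2$. In both settings it is ill-posed for $s<-2$. On the circle, even local well-posedness is new for $s<-3/2$.

## 1. Introduction

Consider real solutions of
$$\partial_tu-\partial_x^5u+\beta\partial_x^3u=\partial_x(u^2),\qquad \beta\in\mathbb R,\tag{1.1}$$
on $\mathbb R$ or $\mathbb T=\mathbb R/2\pi\mathbb Z$. Other coefficients and periods reduce to this form by scaling and reflection. Data in $H^\infty$ give unique global smooth solutions. We call (1.1) *globally well-posed in $H^s$* if, for every $T_0$, this solution map extends continuously to a map $H^s\to C([-T_0,T_0];H^s)$.

**Previous results.** On the line, Kato [K1] proved local well-posedness for $s\ge-2$ and discontinuity of the solution map for $s<-2$; see also Okamoto [O]. Global well-posedness was proved for $s\ge-7/4$ by Chen and Guo [CG], and for $s\ge-38/21$ by Kato [K2].

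On the circle, Kato [K3] proved local well-posedness for $s\ge-3/2$, improving Hirayama [H], and global well-posedness for $s\ge-1$. He also showed that the solution map is not $C^3$ for $s<-3/2$. To our knowledge these are the best previous results.

**Theorem 1.**

(a) Equation (1.1) is globally well-posed in $H^s(\mathbb R)$ for every $s\ge-2$.

(b) Equation (1.1) is globally well-posed in $H^s(\mathbb T)$ for every $s>-2$. For $s<-2$ the solution map is discontinuous at zero on every time interval.

Part (a) is optimal by [K1]. The only Sobolev exponent left undecided is $s=-2$ on the circle. The analogous threshold for KdV is $H^{-1}$, reached by Kappeler–Topalov [KT] and Killip–Vişan [KV] using complete integrability, which is not available here.

The main step is an a priori bound.

**Theorem 2.** Let $-2\le s<0$ on $\mathbb R$, or $-2<s<0$ on $\mathbb T$. There is $C=C(s,\beta)$ such that smooth solutions satisfy
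$$\|u(t)\|_{H^s}\le C(1+|t|)^C(1+\|u(0)\|_{H^s})^C .$$

**Method.** We split the solution into a part near the characteristic curve, an explicit quadratic term, and a remainder. Terms of degree $j$ are measured in $L^{5/j}_{t,x}$. A parity cancellation and a recursion over frequency scales remove the derivative loss in high–high interactions (Section 3). The flux of mass through a given frequency is then bounded by the fifth power of an $L^5_{t,x}$ norm (Section 4), and this norm stays small for long enough (Section 5). On the circle, the solution equals a phase-shifted linear wave plus a smoother term, which gives continuity of the flow (Section 6).

We use energy corrections as in [CKSTT], normal forms as in [BIT], short-time Strichartz estimates as in [KTz], and data-dependent phases as in [TT].

## 2. Preliminaries

### A damped equation

After rescaling we work on $\mathbb R/2\pi\ell\mathbb Z$ with $\ell\ge1$, or on $\mathbb R$, where we set $\ell=\infty$. Put
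$$D=-i\partial_x,\qquad \omega(\xi)=\xi^5+\beta\xi^3,\qquad \mathcal L=-i\partial_t-\omega(D).$$
The symbol of $\mathcal L$ is $\mu=\tau-\omega(\xi)$. To localize in time, fix $T>0$ and solve
$$\mathcal Lu=D(u^2)+g,\qquad g=i\gamma u,\qquad \gamma(t)=T^{-1}\operatorname{sgn}(t)1_{|t|>T}.\tag{2.1}$$
On $[-T,T]$ this is (1.1).

For $H^\infty$ data the solution is global, and every Sobolev norm decays exponentially, locally uniformly in the data. For $L^2$ this is immediate. The Hamiltonian $\mathcal H=\int(\frac12u_{xx}^2+\frac\beta2u_x^2+\frac13u^3)\,dx$ satisfies $\mathcal H'=-2\gamma\mathcal H-\frac\gamma3\int u^3dx$, which gives $H^2$ decay by Gagliardo–Nirenberg. Then $u_x\in L^1_tL^\infty_x$, and the usual energy estimates give the higher norms. Thus all norms of solutions used below are finite and depend continuously on smooth data.

We write $\|\cdot\|_p$ for the space-time $L^p$ norm and $L^pL^q$ for $L^p_tL^q_x$. Unmarked integrals are over space-time. Both $D$ and $\mathcal L$ are antisymmetric for the pairing $\int\phi\psi$. Except when scaling is undone, we assume $|\beta|\le1/10$ and $T\ge1$. Constants in Sections 2–4 are independent of $\beta,\ell,T$.

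### Multipliers

Fix a smooth even $\chi$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. The letters $K,n,M$ denote dyadic numbers $\ge1$. Set $P_{\le K}=\chi(D/K)$, $P_1=P_{\le1}$, $P_K=P_{\le K}-P_{\le K/2}$ for $K\ge2$, and $\phi_K=P_K\phi$. Define
$$\|\phi\|_{\mathcal X}=\|\phi\|_{L^\infty L^2}+T^{-1/2}\|\phi\|_2,\qquad \|\phi\|_{A^s}^2=\sum_KK^{2s}\|\phi_K\|_{\mathcal X}^2 .$$

A *symbol $O(A)$* on a box $\langle\xi_j\rangle\sim K_j$ is a smooth function with $|\partial^am|\lesssim_aA\prod K_j^{-a_j}$. The corresponding multilinear operator is a superposition of products of translates, with total weight $O(A)$. It therefore obeys Hölder's inequality in mixed norms. We use this and Bernstein's inequality freely.

For $\varphi\in C_c^\infty$ and $\Lambda\ge1$, the operator $\Pi=\varphi(\mathcal L/\Lambda)P_K$ satisfies
$$\begin{aligned}
\|\Pi\|_{L^p\to L^p}&\lesssim(1+K^5/\Lambda)^{1/2},\\
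\|\Pi\|_{L^p\to L^q}&\lesssim(K\Lambda)^{1/p-1/q}&&(p\le2\le q),\\
\|\Pi\|_{L^pL^2\to L^qL^2}&\lesssim\Lambda^{1/p-1/q}&&(p\le q).
\end{aligned}\tag{2.2}$$
The second bound is Hausdorff–Young. The others follow from
$$\Pi\phi(t)=\int\Lambda\check\varphi(\Lambda r)e^{ir\omega(D)}P_K\phi(t-r)\,dr,$$
since the kernel of $e^{ir\omega(D)}P_K$ has $L^1$ norm $O((1+|r|K^5)^{1/2})$.

### Resonances

Write $\xi_{ij}=\xi_i+\xi_j$, $\Sigma=\sum\xi_j$, $\Omega=\sum\omega(\xi_j)$ and $q=\frac52\sum\xi_j^2+3\beta$. On $\Sigma=0$, for three and four frequencies respectively,
$$\Omega=\xi_1\xi_2\xi_3\,q,\qquad \Omega=\xi_{12}\xi_{13}\xi_{14}\,q.\tag{2.3}$$
Call a function *$n$-close* if its Fourier support lies in $|\mu|\lesssim n\langle\xi\rangle^4$. We need three consequences of (2.3).

**(R1)** Consider a trilinear integral with frequencies $K_j$ and $K_{\min}\gg n$. If two factors are $n$-close, the third may be restricted to $|\mu|\sim K_{\min}K_{\max}^4$. If all three are $n$-close, the integral vanishes.

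**(R2)** Suppose four frequencies have sizes $K_1\ge\dots\ge K_4$, with $K_1\gg K_4+n$, $|\Sigma|\lesssim n$ and $|\Omega|\lesssim nK_1^4$. Then $|\xi_{12}|+|\xi_{34}|\lesssim n$.

To see this, replace $\xi_4$ by $\xi_4-\Sigma$. This changes $\Omega$ by $O(nK_1^4)$, and afterwards $|\Omega|\sim|\xi_{12}|K_1^4$.

**(R3)** Let $m$ be a symmetric function of three or four frequencies with $m(-\xi)=-m(\xi)$. Suppose it has size $A$, is smooth at scale $K$, is supported where $\max|\xi_j|\sim K$, and vanishes where $\max|\xi_j|\le1/2$. Then
$$m=\Omega\,O(AK^{-5})+\Sigma\,O(AK^{-1}).$$

Indeed, symmetry and oddness force $m$ to vanish at $(0,a,-a)$, respectively $(a,-a,b,-b)$, and their permutations. So on $\Sigma=0$ we may divide smoothly by (2.3). In three variables the zero lines meet only at the origin; in four variables the linear factors are coordinates. Extend the quotient off the hyperplane and divide the remainder by $\Sigma$.

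### A Strichartz estimate

Throughout, $\nu>0$ is arbitrarily small. Put $\Gamma_m=1$ on the line and $\Gamma_m=(m\ell)^\nu$ on the circle.

**Lemma 3.** Let $\phi$ have frequencies $m/2\le|\xi|\le2m$, where $m\ge1/\ell$ and $|\beta|\le m^2/10$. If $\mathcal L\phi=\sum G_j$, $1\le p_j\le5$ and $\Lambda>0$, then
$$\|\phi\|_5\lesssim_\nu\Gamma_m(\Lambda m^{-3}+\ell^{-2})^{3/20}\Big(\|\phi\|_{L^5L^2}+\sum_j\Lambda^{1/p_j-6/5}\|G_j\|_{L^{p_j}L^2}\Big).$$

*Proof.* On a time interval $I$, free waves satisfy
$$\|e^{it\omega(D)}\phi_0\|_{L^6_IL^6_x}\lesssim\Gamma_m(m^{-3}+|I|\ell^{-2})^{1/6}\|\phi_0\|_{L^2}.$$
On the line this is the Strichartz estimate of [KPV]. On the circle we use decoupling [BD]: if $|\Phi''|\sim1$ and $\|\Phi\|_{C^3}\lesssim1$ on $[1/2,2]$, then
$$\sum_{k/2\le j\le2k}a_je^{i(xj/k+t\Phi(j/k))}$$
has averaged $L^6$ norm $O(k^\nu\|a\|_{l^2})$ on balls of radius $k^2$. Take $k=m\ell$ and $\Phi(\xi)=\xi^5+\beta m^{-2}\xi^3$. This gives the bound for $|I|=\ell^2m^{-3}$, and hence for all $I$.

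Now partition time into intervals of length $1/\Lambda$. On each interval interpolate with $L^2$ and apply Duhamel's formula from a time at which $\|\phi(t)\|_{L^2}$ is at most its $L^5$ average. Sum the fifth powers. ∎

## 3. The structure of small solutions

Fix $0<\sigma\le1/10$. Define
$$Q=\sum_K\chi(\mathcal L/K^4)P_K,\qquad v=Qu,\quad h=u-v,\quad f=\mathcal Lv,$$
$$V(u)=\sup_KK^{\sigma-2}\|v_K\|_5,\qquad H(u)=\|h\|_{5/2}+\sup_KK^{\sigma-4}\|f_K\|_{5/2}.$$
Both $V$ and $H$ are seminorms, and $v,f$ are $1$-close.

Let $B$ be the bilinear operator with the even symbol
$$\mathfrak b(\xi_1,\xi_2)=-\frac1{\xi_1\xi_2\,[5(\xi_1^2+\xi_1\xi_2+\xi_2^2)+3\beta]}.$$
For input frequencies $\ge1$ this is $O(K_{\min}^{-1}K_{\max}^{-3})$. By (2.3),
$$\mathcal LB(\phi_1,\phi_2)=D(\phi_1\phi_2)+B(\mathcal L\phi_1,\phi_2)+B(\phi_1,\mathcal L\phi_2).\tag{3.1}$$
Put
$$z=v-v_1,\qquad b=B(z,z),\qquad y=h-b,$$
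$$\mathcal N=D(v^2-z^2),\qquad E=D(2vh+h^2)-2B(z,\mathcal Lz).$$
Then $\mathcal N$ is $1$-close, and
$$\mathcal L(u-b)=\mathcal N+E+g,\qquad \mathcal Lu=D(v^2)+2B(z,\mathcal Lz)+E+g.\tag{3.2}$$

For $n\le M$, let $\mathcal T(n,M)$ consist of functions with Fourier support in $|\xi|\le n$, $|\tau|\le nM^4$. For such $\psi$,
$$\|\psi\|_\infty\lesssim nM\|\psi\|_5,\qquad \|\psi\|_5\lesssim M^{6/5}\|\psi\|_{5/2},$$
and $\mathcal L$ costs at most $CnM^4$ in every mixed norm.

Fix large dyadic constants $C_0\gg C_1\gg1$. Let $\mathsf E,\mathsf J$ be the least constants such that, for all $\psi\in\mathcal T(n,M)$ and all $K\ge C_0M$,
$$\Big|\int\psi E\Big|\le\mathsf E\,nM^{2-\sigma}\|\psi\|_{5/2},\qquad \Big|\int\psi B(v_K,E)\Big|\le\mathsf J\,nK^{-\sigma}\|\psi\|_5 .$$
In the second integral, and in similar ones below, only frequencies $\sim K$ of the second argument of $B$ contribute.

**Proposition 4.** Suppose $\|u\|_{A^{-2}}\le\alpha\le\varepsilon$ and $V(u)+H(u)\le\varepsilon$, with $\varepsilon$ small depending on $\sigma$. Put $\kappa=H(u)+\varepsilon^2+\alpha$. Then
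$$\kappa\lesssim\varepsilon^2+\alpha,\qquad \mathsf E\lesssim\varepsilon\kappa,\qquad \mathsf J\lesssim\varepsilon^2\kappa,\tag{3.3}$$
$$\|\mathcal L^{-1}(1-Q)E\|_{5/2}+\sup_nn^{-1}\|P_n\mathcal L^{-1}(1-Q)E\|_{\mathcal X}\lesssim\varepsilon\kappa.\tag{3.4}$$

*Proof.* Note that $\kappa\lesssim\varepsilon$. Hölder's and Bernstein's inequalities give
$$\|b\|_{5/2}\lesssim\varepsilon^2,\quad \|y\|_{5/2}\lesssim\kappa,\quad \|b_n\|_{\mathcal X}\lesssim n^{1/2}\alpha^2,\quad \|P_K\mathcal N\|_{5/2}+\|P_K\mathcal N\|_{\mathcal X}\lesssim K^3\varepsilon^2 .\tag{3.5}$$
With $\alpha_K=K^{-2}\|u_K\|_{\mathcal X}$, we also have
$$\|v_K\|_{L^{10/3}L^2}\|g_{K'}\|_2\lesssim K^2K'^2\alpha_K\alpha_{K'},\qquad \sum\alpha_K^2\le\alpha^2.\tag{3.6}$$

**Step 1: two elementary bounds.** Let $K\gg n$. Put $\mathfrak m(\xi)=-\xi\mathfrak b(\xi,-\xi)$, and let $\mathfrak m_K$ be the symbol of $\mathfrak m(D)P_K$. It is odd and $O(K^{-3})$, so $\mathfrak m_K(\xi_1)+\mathfrak m_K(\xi_2)=\xi_{12}O(K^{-4})$. If $a$ has spatial frequency $\lesssim n$, symmetrization therefore gives
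$$\Big|\int a\,(\mathfrak m(D)v_K)\,v\Big|\lesssim nK^{-2\sigma}\varepsilon^2\|a\|_{5/3}.\tag{3.7}$$

Next, let $\phi$ be $n$-close with frequency $\sim K$. By (R1), one input of $B$ in $\int\phi B(z,\mathcal Lz)$ has frequency $m\lesssim n$. Summing the resulting factors $mK+m^3/K$ gives
$$\Big|\int\phi B(z,\mathcal Lz)\Big|\lesssim nK\varepsilon\kappa\|\phi\|_{5/2}.\tag{3.8}$$

**Step 2: the quartic cancellation.** For $\psi\in\mathcal T(n,M)$ and $K\ge C_0M$, we claim
$$\Big|\int\psi\,(\mathfrak m(D)v_K)\,z\,b\Big|\lesssim nK^{-\sigma}\varepsilon^4\|\psi\|_5.\tag{3.9}$$
Symmetrizing in the four copies of $z$ gives a constant multiple of the odd symbol
$$\mathcal S=\sum_{j<k}\mathfrak b(\xi_j,\xi_k)\sum_{i\ne j,k}\mathfrak m_K(\xi_i).$$
Order the frequencies as $K_1\ge\dots\ge K_4$, so that $K_1\gtrsim K$. On the domain of integration, $|\Sigma|\le n$ and $\Omega=-\tau_0-\sum\mu_j$, where $\tau_0$ is the time frequency of $\psi$. In particular $|\Omega|\lesssim nK_1^4$. It suffices to bound each dyadic piece by $n\varepsilon^4\|\psi\|_5\prod K_j^{-\sigma}$.

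*Case $K_4\sim K_1$.* All frequencies are $\sim K$. After inserting a symmetric even cutoff, (R3) gives $\mathcal S=\Omega\,O(K^{-12})+\Sigma\,O(K^{-8})$. The bound follows from
$$\|\partial_t\psi\|_5\lesssim nK^4\|\psi\|_5,\qquad \|f_{K_j}\|_5\lesssim K^{26/5-\sigma}\varepsilon .$$

In the remaining cases $K_4\ll K_1$. By (R2) we may insert smooth cutoffs to $|\xi_{12}|,|\xi_{34}|\lesssim n$. A factor $\xi_{12}$ or $\xi_{34}$ then costs $n$.

*Case $K_3\lesssim n$.* Here $K_1\sim K$ and
$$\mathcal S=\xi_{12}\,O(K^{-4}K_3^{-3}K_4^{-1})+O(K^{-6}K_4^{-1}).$$
Both terms cost at most $Cn\prod K_j^{-2}$.

*Case $K_3\gg n$.* Now $K_3\sim K_4$, and $K$ is comparable to $K_1$ or to $K_3$. Either way $\mathcal S=O(K_1^{-3}K_3^{-4})$. Direct calculation gives
$$\mathfrak b(\xi,\eta)+\mathfrak b(-\xi,\eta)=\frac{10}{q_+q_-},\qquad q_\pm=5(\xi^2\pm\xi\eta+\eta^2)+3\beta.\tag{3.10}$$
Hence $\mathcal S=O(K_1^{-4}K_3^{-3})$ on $\xi_{12}=0$. By parity, $\mathcal S=0$ on $\xi_{12}=\xi_{34}=0$. Taylor's formula, first in $\xi_2$ and then in $\xi_4$, yields
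$$\mathcal S=\xi_{12}\,O(K_1^{-4}K_3^{-4})+\xi_{34}\,O(K_1^{-4}K_3^{-4}).$$
This proves (3.9).

**Step 3: the nonresonant remainder.** If $\phi$ is $n$-close with frequency $\sim K\ge C_0n$, we claim
$$\Big|\int\phi\,v_{>C_1n}\,y_{>C_1n}\Big|\lesssim(\varepsilon\mathsf E+\mathsf J+\alpha^2)\|\phi\|_5.\tag{3.11}$$
Consider $\int\phi\,v_{K_2}y_{K_3}$, and take $K_{\min},K_{\max}$ among $K,K_2,K_3$. By (R1) we may localize $y_{K_3}$ to $|\mu|\sim\Lambda=K_{\min}K_{\max}^4\gg K_3^4$. The functions $v$ and $\mathcal N$ have no spectrum there. By (3.2), the localized function is $r+r'$, where $r$ and $r'$ are the corresponding pieces of $\mathcal L^{-1}E$ and $\mathcal L^{-1}g$.

By (3.6), $r'$ contributes at most
$$CK^{1/5}\Lambda^{-1}K_2^2K_3^2\alpha_{K_2}\alpha_{K_3}\|\phi\|_5 .$$
These terms sum to $O(\alpha^2\|\phi\|_5)$.

The spectrum of $r$ lies in the box defining $\mathcal T(CK_3,CK_{\max})$. So (2.2) gives
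$$\|r\|_{5/3}\lesssim(K_3/K_{\min})^{3/2}K_{\max}^{-2-\sigma}\mathsf E,\qquad \|r\|_{5/2}\lesssim\mathsf E .$$
If $K_{\max}\lesssim K$, Hölder's inequality bounds the term by $CK^{-\sigma}\varepsilon\mathsf E\|\phi\|_5$. There are $O(\log K)$ such terms.

If $K_2\gg K$, first sum over $K_3\sim K_2$. Put $\psi'=D^{-1}\phi\in\mathcal T(CK,CK)$. By (3.1),
$$\int\phi\,v_{K_2}r=\int\mathcal L\psi'\,B(v_{K_2},r)+\int\psi'B(f_{K_2},r)+\int\psi'B(v_{K_2},E).$$
In the last term we removed the cutoff on $E$ using (R1). Up to a factor $C\|\phi\|_5$, the three terms are bounded by
$$(K/K_2)^{5/2}\varepsilon\mathsf E,\qquad K_2^{-\sigma}\varepsilon\mathsf E,\qquad K_2^{-\sigma}\mathsf J .$$
Summing in $K_2$ proves (3.11).

**Step 4: the bound for $\mathsf J$.** Let $\psi\in\mathcal T(n,M)$ and $K\ge C_0M$. Put
$$\phi=\psi\,\mathfrak m(D)v_K,\qquad \Theta=nK^{-\sigma}\varepsilon\|\psi\|_5 .$$
Then $\phi$ is $n$-close, $\|\phi\|_5\lesssim\Theta$, and $\|\phi\|_{5/2}\lesssim\Theta/(nK)$. At the relevant frequencies,
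$$\mathfrak b(\xi_1,\xi_2)=\mathfrak m(\xi_1)/\xi_2+\xi_{12}\,O(K^{-5}).\tag{3.12}$$
The second term contributes $O(\Theta\mathsf E)$ to $\int\psi B(v_K,E)$, by the definition of $\mathsf E$ on $\mathcal T(CK,CK)$. The first contributes
$$\int\phi\,\big[h^2+2v_1h+2zb+2zy-2D^{-1}B(z,\mathcal Lz)\big].$$
The terms $h^2$, $v_1h$ and $z_{\le C_1n}y$ are $O(\Theta\varepsilon\kappa)$ by Hölder's inequality. The same bound holds for $zb$ by (3.9), for the last term by (3.8), and for $v_{>C_1n}y_{\le C_1n}$ by (3.7). What remains is (3.11). Thus
$$\mathsf J\lesssim\varepsilon(\mathsf E+\mathsf J+\varepsilon\kappa).\tag{3.13}$$

**Step 5: the bound for $\mathsf E$.** For $\psi\in\mathcal T(n,M)$, set
$$[\psi]=\min\big(M^{2-\sigma}\|\psi\|_{5/2},\ M^2\|\psi\|_{L^{5/3}L^{10}}\big).$$
The two choices correspond to placing one factor $v$ in $L^5$ or in $L^\infty L^2$.

The term $D(h^2)$ contributes $O(n\kappa^2\|\psi\|_5)$ to $\int\psi E$. In the other terms, decompose the first factor into pieces $v_K$. Those with $K<C_0M$ contribute $O(n\varepsilon\kappa[\psi])$ by Hölder's inequality.

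For $K\ge C_0M$, (3.1) gives
$$D(v_Kh)-B(v_K,f)=\mathcal LB(v_K,h)-B(f_K,h)-B(v_K,\mathcal Lu).$$
Insert the second formula of (3.2). By (R1), only $2v_{\le C_1n}v$ contributes from $v^2$. So, when tested against $\psi$,
$$D(v_Kh)-B(v_K,f)=\mathcal LB(v_K,h)-2B\big(v_K,D(v_{\le C_1n}v)\big)+R_K,\tag{3.14}$$
where $R_K=-B(f_K,h)-B(v_K,2B(z,\mathcal Lz)+E+g)$. Hölder's inequality, (3.8), the definition of $\mathsf J$, and (3.6) bound these four terms respectively, giving
$$\sum_{K\ge C_0M}\Big|\int\psi R_K\Big|\lesssim n(\kappa^2+\mathsf J)\|\psi\|_5.\tag{3.15}$$

For the first term on the right of (3.14), move $\mathcal L$ onto $\psi$. For the second, use (3.12) and (3.7). Both sum to $O(n\varepsilon\kappa[\psi])$. Therefore
$$\Big|\int\psi E\Big|\lesssim n\varepsilon\kappa[\psi]+n(\kappa^2+\mathsf J)\|\psi\|_5.\tag{3.16}$$
In particular $\mathsf E\lesssim\varepsilon\kappa+\mathsf J$. With (3.13), this gives $\mathsf E\lesssim\varepsilon\kappa$ and $\mathsf J\lesssim\varepsilon^2\kappa$.

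**Step 6: conclusion.** Decompose $\mathcal L^{-1}(1-Q)E$ into pieces of frequency $n$ and modulation $\Lambda\gtrsim n^4$, and take $M\sim\Lambda^{1/4}$. By (2.2), each piece has $L^{5/2}$ norm $O(n^{6/5}\Lambda^{-3/10-\sigma/4}\mathsf E)$ and $L^2$ norm $O(n^{11/10}\Lambda^{-2/5}\mathsf E)$. By duality, (2.2) and (3.16), its $L^\infty L^2$ norm is at most
$$Cn\varepsilon\kappa\,\big(n^{2/5}\Lambda^{-1/10}+n^{3/10}\Lambda^{-1/5}\big).$$
Summation proves (3.4).

For $K\gg1$, (R1) shows that only terms of $b$ with one input of bounded frequency contribute to $P_KQb$. Thus, for all $K$,
$$\|P_KQb\|_{5/2}+K^{-4}\|P_KQ\mathcal Lb\|_{5/2}\lesssim K^{-1/2}\varepsilon^2,\qquad \|P_KQb\|_{\mathcal X}\lesssim K^{-1}\alpha^2.\tag{3.17}$$
Finally,
$$h=(1-Q)b+\mathcal L^{-1}(1-Q)(\mathcal N+E+g),\qquad f=Q(\mathcal Lb+\mathcal N+E+g).\tag{3.18}$$
Using (2.2), (3.5), (3.17) and $\|g_K\|_2\le K^2\alpha$, we obtain $H(u)\lesssim\mathsf E+\varepsilon^2+\alpha$. Since $\mathsf E\lesssim\varepsilon\kappa$, this proves (3.3). ∎

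## 4. Almost conservation of low-frequency mass

**Proposition 5.** Under the hypotheses of Proposition 4, suppose also that $\alpha\le\varepsilon^2$. Then
$$\|P_1u\|_{\mathcal X}\lesssim\|P_1u(0)\|_{L^2}+\varepsilon^{5/2}+\alpha T^{-1/2}.$$

*Proof.* Now $\kappa\lesssim\varepsilon^2$, $\mathsf E\lesssim\varepsilon^3$ and $\mathsf J\lesssim\varepsilon^4$. Write $O_j$ for a function with $L^{5/j}$ norm $O(\varepsilon^j)$.

Let $S$ be the time multiplier $\chi(\tau/\Lambda_*)$, with $\Lambda_*$ a large absolute constant, and put $Y=S(u-b)$. After projection to spatial frequencies at most $16$,
$$Y=v+Sy=v+O_2=O_1,\qquad \|Y\|_{\mathcal X}\lesssim\alpha,\qquad \mathcal LY=\mathcal N+O_3+Sg=O_2.\tag{4.1}$$
Moreover, $P_1(u-Y)=P_1b+P_1(1-S)\mathcal L^{-1}(E+g)$. So (3.4) and (3.5) give
$$\|P_1(u-Y)\|_{\mathcal X}\lesssim\varepsilon^3+\alpha T^{-1/2}.\tag{4.2}$$

**The equation for $Y$.** Let $p=1-P_1$ and $\mathcal N(\phi_1,\phi_2)=D(\phi_1\phi_2-p\phi_1\,p\phi_2)$. Then
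$$\mathcal N+E=\mathcal N(v,v)+2\mathcal N(v,y)+2\mathcal N(v,b)+D(h^2)+2\sum_{K\ge2}\big[D(v_K\,ph)-B(v_K,\mathcal Lz)\big].$$
Apply $P_1S$. For $K$ at least a large constant $K_*$, use (3.14) and (3.15) with $n=2$. For $K<K_*$, the bracket equals
$$D(v_K\,pb)+\mathcal LB(v_K,py)-B(v_K,p\mathcal N)-B(f_K,py)-B(v_K,p(E+g)),$$
and the last two terms give $O_4$.

The difference $P_1S\mathcal N(v,y)-P_1\mathcal N(v,Sy)$ involves $y$ only where $|\tau|\sim\Lambda_*$ and $|\xi|\le4$. There $y=\mathcal L^{-1}(E+g)$, so the difference is $O_4$, using (3.6) for $g$. We obtain
$$P_1\mathcal LY=P_1\big[\mathcal N(Y,Y)+S\mathcal C+Sg\big]+\mathcal LZ_0+O_4.$$
Here $Z_0=O_3$ has bounded space-time frequencies, and
$$\mathcal C=2\mathcal N(v,b)+2\sum_{2\le K<K_*}\big[D(v_K\,pb)-B(v_K,p\mathcal N)\big]-4\sum_{K\ge K_*}B\big(v_K,D(v_{\le2C_1}v)\big).$$

The expression $P_1\mathcal C$ is a fixed-time cubic operator in $v$. Its symbol is odd and vanishes when all inputs have modulus at most $1$. It consists of a compactly supported part and a sum over large $K$ of parts with one bounded input and two inputs of size $K$. After symmetrization in the high inputs, the latter symbols are $O(K^{-4})$, by (3.12) and the oddness of $\mathfrak m_K$. In particular $P_1\mathcal C=O_3$.

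Put $Z=Z_0-\mathcal L^{-1}(1-S)P_1\mathcal C$. Dyadic decomposition in $\tau$ gives $\|Z\|_{5/3}+\|Z\|_{\mathcal X}\lesssim\varepsilon^3$, and
$$P_1\mathcal LY=P_1\big[\mathcal N(Y,Y)+\mathcal C+Sg\big]+\mathcal LZ+O_4.\tag{4.3}$$

**The energy.** Let $e(t)=\|P_1Y(t)\|_{L^2}^2$. Then $-ie'=2\int P_1Y\,P_1\mathcal LY\,dx$. Call a function of $t$ *negligible* if it equals $c'+r$ with
$$\|c\|_{L^\infty}+T^{-1}\|c\|_{L^1}+\|r\|_{L^1}\lesssim\varepsilon^5+\alpha^2/T .$$
The contribution of $O_4$ in (4.3) is negligible by Hölder's inequality. So is that of $\mathcal LZ$, after moving $\mathcal L$ onto $Y$.

Write $I_k(m;\phi_1,\dots,\phi_k)$ for the spatial $k$-linear form with symbol $m$ on $\Sigma=0$. Then
$$I_k(\Omega m;\phi_1,\dots,\phi_k)=-i\frac d{dt}I_k(m;\phi_1,\dots,\phi_k)-\sum_jI_k(m;\phi_1,\dots,\mathcal L\phi_j,\dots,\phi_k).\tag{4.4}$$

The cubic term $\int P_1^2Y\,\mathcal N(Y,Y)\,dx$ has a compactly supported, odd symmetrized symbol. This symbol vanishes when all $|\xi_j|\le1$, because $\Sigma=0$. By (R3) it equals $\Omega m_3$, with $m_3$ smooth, even and compactly supported. Apply (4.4) and (4.1). Up to negligible terms, the cubic term becomes $-3I_3(m_3;\mathcal N,v,v)$. Likewise we may replace $Y$ by $v$ in the pairing with $\mathcal C$.

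We are left with quartic forms in $v$ with odd symbols. The compactly supported part vanishes when all $|\xi_j|\le1/2$, so after symmetrization it is $\Omega\,O(1)$ by (R3).

Each other part has $|\xi_1|,|\xi_2|\lesssim1$, $|\xi_3|,|\xi_4|\sim K$, and size $K^{-4}$. After symmetrization within both pairs, it vanishes on $\xi_{12}=0$ by oddness. By (2.3) it therefore equals $\Omega\,O(K^{-8})$.

Apply (4.4) again. The boundary terms are $O(\|v(t)\|_{H^{-2}}^4)$. The other terms have one factor $f$ and three factors $v$, and their $L^1_t$ norms sum to $O(\varepsilon^3H(u))=O(\varepsilon^5)$. Thus the quartic forms are negligible.

Finally, $Sg-i\gamma Y=i[S,\gamma]u+i\gamma Sb$. Since $\gamma$ has total variation $2/T$, we have $\|[S,\gamma]P_1u\|_{L^1L^2}\lesssim\alpha/T$. The term $\gamma Sb$ contributes $O(\alpha^3)$ in $L^1_t$.

We have shown that $e'+2\gamma e$ is negligible. Integrating outward from $t=0$ gives
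$$\|e\|_{L^\infty}+T^{-1}\|e\|_{L^1}\lesssim e(0)+\varepsilon^5+\alpha^2/T.$$
Together with (4.2), this proves the proposition. ∎

## 5. The a priori bound and the theorem on the line

Let $s$ be as in Theorem 2. Take $\sigma=1/10$ on the line and $\sigma=\min(1/10,(s+2)/4)$ on the circle.

**Lemma 6.** Let $\alpha$ be small depending on $s$, and put $\varepsilon=\alpha^{201/500}$. Suppose
$$1\le T\le\alpha^{-67/20},\qquad |\beta|+\ell^{-2}\le\alpha^{1/2}/10,\qquad \|u\|_{A^s}\le\alpha,$$
and, on the circle, $\ell\le1/\alpha$. If $V(u)+H(u)\le\varepsilon$, then $V(u)+H(u)\le\varepsilon/2$.

*Proof.* Since $\alpha\le\varepsilon^2$, Proposition 4 gives $H(u)\lesssim\varepsilon^2$. By (3.17) and Bernstein's inequality, $Qb$ contributes $O(\varepsilon^2)$ to $V(u)$.

It remains to treat $\phi=Q(u-b)$, which solves $\mathcal L\phi=Q(\mathcal N+E+g)$. We have
$$\|\phi_K\|_{L^5L^2}+(K\alpha)^{-1}\|P_KQ\mathcal N\|_{L^5L^2}+T\|Qg_K\|_{L^5L^2}\lesssim T^{1/5}\alpha K^{-s},$$
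$$\|P_KQE\|_{L^{5/3}L^2}\lesssim K^{31/10-\sigma}\varepsilon^3.$$

Suppose first that $T\ge\alpha^{-5/4}$. For $K\ge2$, Lemma 3 with $\Lambda=\alpha K^2$ gives
$$\|\phi_K\|_5\lesssim\Gamma_K(\alpha/K+\ell^{-2})^{3/20}\big(T^{1/5}\alpha K^{-s}+\alpha^{-3/5}\varepsilon^3K^{19/10-\sigma}\big).$$
The growth in $K$ is at most $K^{2-\sigma}$. On the line this uses the factor $K^{-3/20}$; on the circle it uses $s>-2$.

For $\phi_1$, Bernstein's inequality bounds the frequencies $|\xi|\lesssim\alpha^{1/4}$ by $C\alpha^{3/40}T^{1/5}\alpha$. At each dyadic frequency $\alpha^{1/4}\le m\le2$, use Lemma 3 with $\Lambda=m\alpha$, noting that $\mathcal N$ contains a factor $D$. Altogether,
$$V(u)\lesssim\varepsilon^2+\alpha^{3/40-2\nu}\big(T^{1/5}\alpha+\alpha^{-3/4}\varepsilon^3\big)\lesssim\alpha^{81/200-2\nu}\ll\varepsilon .$$

If $T<\alpha^{-5/4}$, use Bernstein's inequality for $K=1$ and Lemma 3 with $\Lambda=K^2$ otherwise. This gives $V(u)\lesssim\alpha^{3/4-\nu}\ll\varepsilon$. ∎

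Return now to $\mathbb R$ or $\mathbb T$, with arbitrary fixed $\beta$.

**Proposition 7.** There are constants $C,T_*\ge1$ with the following property. Let $R\ge1$, and let $u$ solve (2.1) with time parameter $T_0>0$ and $\|u(0)\|_{H^s}\le R$. Let $N$ be dyadic, with
$$N\ge C(R(1+T_0))^C,\qquad N^5T_0\ge T_* .$$
Then
$$\mathfrak A(u)^2:=\sum_{\lambda\ge N\ \mathrm{dyadic}}\lambda^{2s}\|P_{\le\lambda}u\|_{\mathcal X}^2\lesssim R^2 .$$
Moreover, for dyadic $\lambda\ge N$ and with $\alpha_\lambda=CR\lambda^{-s-7/2}$,
$$\lambda^s\|P_{\le\lambda}u\|_{\mathcal X}\lesssim\lambda^s\|P_{\le\lambda}u(0)\|_{L^2}+R\big(\alpha_\lambda^{1/200}+(\lambda^5T_0)^{-1/2}\big).\tag{5.1}$$
The rescaled solution $u^\lambda(t,x)=\lambda^{-4}u(\lambda^{-5}t,\lambda^{-1}x)$ satisfies $\|u^\lambda\|_{A^s}\le\alpha_\lambda$ and $(V+H)(u^\lambda)\le\alpha_\lambda^{201/500}$.

*Proof.* Consider the solutions with data $a\,u(0)$, $0\le a\le1$. Suppose $\mathfrak A\le C_*R$ for all $a\le a_0$, where $C_*$ is a large constant.

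The function $u^\lambda$ solves (2.1) with parameters $\beta\lambda^{-2}$ and $T=\lambda^5T_0$, and with $\ell=\lambda$ on the circle. It satisfies $\|u^\lambda\|_{A^s}\lesssim\lambda^{-s-7/2}\mathfrak A$, so we may take $\alpha_\lambda\sim C_*R\lambda^{-s-7/2}$. Since
$$\tfrac32\le s+\tfrac72<\tfrac72,\qquad \tfrac32\cdot\tfrac{67}{20}>5,$$
the parameter conditions of Lemma 6 hold for all $\lambda\ge N$, provided $N$ has the stated polynomial size.

For each $\lambda$, continuity in $a$ starting from $a=0$ gives $(V+H)(u^\lambda)\le\alpha_\lambda^{201/500}$ for $a\le a_0$. Proposition 5 then gives (5.1), with $C_*$ entering only the last term. Squaring and summing yields
$$\mathfrak A\le C'R+C'C_*R\big(\alpha_N^{1/200}+T_*^{-1/2}\big),$$
with $C'$ independent of $C_*$. For $C_*=4C'$ and large $N,T_*$, this is at most $C_*R/2$. Continuity in $a$ completes the proof. ∎

Theorem 2 follows, because $\|u(t)\|_{H^s}\lesssim N^{-s}\mathfrak A(u)$ for $|t|\le T_0$.

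*Proof of Theorem 1(a).* The case $s\ge0$ is contained in [K2]. For $s\ge-2$, Kato's local theorem [K1] provides a continuous solution map on each ball of $H^s(\mathbb R)$, for a time depending only on the radius. It agrees with the smooth flow on $H^\infty$. By approximation, Theorem 2 holds for these solutions. We can therefore iterate the local theorem finitely many times to cover any bounded time interval. ∎

## 6. Continuity of the flow on the circle

Let $-2<s<0$ and $s_0=-2+2\sigma$. The symmetry $u\mapsto c+u(t,x+2ct)$ reduces us to solutions of mean zero.

Take two smooth solutions with data of $H^s$ norm at most $R$. Apply Proposition 7 with $N=\ell$ large depending on $R$, and $T_0=T_*\ell^{-5}$. Denote the rescaled damped solutions by $u,\tilde u$. They have $T=T_*\sim1$, $A^s$ norms at most $\ell^{-3/2}$, and $V+H\le\ell^{-3/5}$. Put
$$\mathsf d=\|u-\tilde u\|_{A^{s_0}},\qquad d=\mathsf d+(V+H)(u-\tilde u).$$

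### Differences in Proposition 4

Let $\varepsilon$ bound $\|\cdot\|_{A^s}+V+H$ for both solutions. Define $\mathsf E^\Delta$ and $\mathsf J^\Delta$ as in Section 3, using $E-\tilde E$ and $B(v_K,E)-B(\tilde v_K,\tilde E)$.

Every identity and symmetrization in Section 3 holds for each solution separately, with the same cutoffs. The subsequent estimates are multilinear in $v,h,f,g,E$. Subtract the two identities after symmetrization, and expand each difference of products with one difference factor at a time. The recursive term of Step 3 becomes
$$\int(\psi'-\tilde\psi')B(v_{K_2},E)+\int\tilde\psi'\big[B(v_{K_2},E)-B(\tilde v_{K_2},\tilde E)\big],$$
whose two parts are controlled by $\mathsf J$ and $\mathsf J^\Delta$. Steps 4–6 thus give
$$\mathsf J^\Delta\lesssim\varepsilon(\mathsf E^\Delta+\mathsf J^\Delta+d),\qquad \mathsf E^\Delta\lesssim\mathsf J^\Delta+\varepsilon d,\qquad H(u-\tilde u)\lesssim\mathsf E^\Delta+\varepsilon d+\mathsf d .$$
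Hence $\mathsf E^\Delta+\mathsf J^\Delta\lesssim\varepsilon d$. The difference versions of (3.4), (3.5), (3.11) and (3.17) then hold with $\varepsilon d$ in place of their small factors.

Lemma 3 with $\Lambda=K^2$, applied as at the end of the proof of Lemma 6, gives $V(u-\tilde u)\lesssim\ell^\nu(\mathsf d+\varepsilon d)$. Therefore
$$d\lesssim\ell^\nu\mathsf d.\tag{6.1}$$
Comparing each solution with zero, we see that from now on we may take
$$\varepsilon=\ell^{-4/3}.$$

### Removing the resonant phase

Let $\hat u_\xi(t)$ be the orthonormal Fourier coefficients. Set $\theta_\xi=0$ for $|\xi|<1$, and otherwise
$$\theta_\xi[u]=\frac{\xi}{\pi\ell}\Big(2\sum_{|\eta|\ge1,\ \eta\ne-\xi}\mathfrak b(\xi,\eta)|\hat u_\eta|^2-\mathfrak b(\xi,\xi)|\hat u_\xi|^2\Big).$$
This defines a real, odd multiplier $\theta=\theta[u]$. Since $|\hat u_\eta|=|\hat u_{-\eta}|$, (3.10) gives
$$\theta_\xi[u]=\sum_{|\eta|\ge1}c(\xi,\eta)|\hat u_\eta|^2,\qquad |c(\xi,\eta)|\lesssim\frac{|\xi|}{(|\xi|+|\eta|)^4}.\tag{6.2}$$
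In particular, $\sup_{|\xi|\le2n}|\theta_\xi|$ has norm $O(n\varepsilon^2)$ in $L^1_t\cap L^\infty_t$.

Let $\mathcal W_n$ consist of functions $\psi$ with spatial spectrum in that of $P_n$ such that
$$\|\psi\|_{\mathcal X}\le1,\qquad \mathcal L\psi=\Xi+n\Xi',\qquad \|\Xi\|_{L^1L^2+L^2L^2}+\|\Xi'\|_{L^1L^2\cap L^\infty L^2}\le1 .$$
Up to constants, $Q$ preserves this class. Lemma 3 with $\Lambda=n^3$, or Bernstein's inequality if $n=1$, gives $\|\psi\|_p\lesssim(n\ell)^\nu$ for $2\le p\le5$.

**Lemma 8.** Let $F(u)=D(u^2)-\theta[u]u$. For $\psi\in\mathcal W_n$,
$$\Big|\int\psi F(u)\Big|\lesssim(n\ell)^{1+\nu}\varepsilon^2,\qquad \Big|\int\psi\,(F(u)-F(\tilde u))\Big|\lesssim(n\ell)^{1+\nu}\varepsilon d .$$

*Proof.* We prove the first bound by estimating multilinear terms of degree at least two. The second follows by subtracting these terms and using the difference bounds above. We use $\|\cdot\|_{L^2_x}\lesssim\ell^{1/10}\|\cdot\|_{L^{5/2}_x}$ throughout.

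*Reductions.* By (3.2), $D(u^2)=QD(u^2)+\mathcal Lh'$, where
$$h'=(1-Q)b+\mathcal L^{-1}(1-Q)(\mathcal N+E).$$
Section 3 gives $\|h'\|_{5/2}\lesssim\varepsilon^2$ and $\|h'_n\|_{\mathcal X}\lesssim n\varepsilon^2$. So $\mathcal Lh'$ is acceptable after integration by parts.

If $n\lesssim1$, both $P_nQD(u^2)=P_nQ(\mathcal Lb+\mathcal N+E)$ and $P_n\theta u$ are $O(\varepsilon^2)$ in $L^2$. Assume therefore that $n\gg1$, and put $\phi=Q\psi$.

We may replace $\int\psi\,\theta[u]u$ by $\int\phi\,\theta[z]z$. Indeed, $\theta h$ is acceptable by (6.2). At frequency $n$, (6.2) also gives
$$|\theta[u]-\theta[z]|\lesssim n^{-1}(\|u\|_{H^{-2}}+\|z\|_{H^{-2}})\|v_1+h\|_{L^2_x}.$$
Finally, $(1-Q)\psi=\mathcal L^{-1}(1-Q)\mathcal L\psi$ is $O(n^{-3})$ in $L^1L^2+L^2L^2$.

Let $\mathbb P$ remove the spatial mean, so that $h=\mathbb Pb+\mathbb Py$. Expand $\int\phi D(u^2)$. The terms $h^2$, $v_1h$ and $z_{\le C_1}\mathbb Py$ are acceptable by Hölder's inequality. So is $v_{>C_1}y_{>C_1}$, by (3.11) applied to the $1$-close function $D\phi$. Using (R1) on $v^2$, we are left with
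$$2\int\phi D(av)+2\int\phi D(z\,\mathbb Pb),\qquad a=\mathbb PP_{\le C_1}(u-b).\tag{6.3}$$

*The transport term.* By the supports of $\phi$ and $v$, we may smoothly restrict $a$ to $|\tau|\lesssim n^4$. Then $\|a\|_{\mathcal X}\lesssim\varepsilon$. By (3.2) and the bound for $\mathsf E$, the function $\mathcal La$ is $O(n^2\varepsilon)$ in $L^{5/3}L^2+L^2L^2$.

Since $a$ has mean zero, Cauchy–Schwarz gives, for $G$ of frequency $\sim n$,
$$\|B(a,G)\|_{L^2_x}\lesssim\ell^{1/2}n^{-3}\|a\|_{L^2_x}\|G\|_{L^2_x}.$$
The same holds with $\mathcal La$ in place of $a$. Substituting
$$D(av)=\mathcal LB(a,v)-B(\mathcal La,v)-B(a,f)$$
bounds the first term of (6.3) by $C\ell^{3/5}n\varepsilon^2$.

*The cubic term.* Expand it in Fourier coefficients, with $\xi_0$ the frequency of $\phi$. By (2.3), the quadruples with $\Omega=0$ are those containing two opposite pairs. They contribute exactly $\int\phi\,\theta[z]z$.

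All four factors are $1$-close, so the other contributing quadruples satisfy $0<|\Omega|\lesssim K_{\max}^4$. For these we divide by $\Omega$ and integrate by parts as in (4.4), which places $\mathcal L$ on one factor. The Fourier sum carries a normalizing factor $O(\ell^{-1})$.

Suppose first that all frequencies are $\sim n$. One of $\xi_{01},\xi_{02},\xi_{03}$ has size $n$, since their sum is $2\xi_0$. Call the other two $\eta,\eta'$. The divided symbol is at most $Cn^{-6}|\eta\eta'|^{-1}$, and
$$\ell^{-1}\sum_{\eta,\eta'\ne0}|\eta\eta'|^{-1}\lesssim\ell\log^2(n\ell).$$
For fixed $\eta,\eta'$, estimate the remaining single sum with two factors in $l^2$ and two in $l^\infty$. By (3.18), (3.17) and the bound for $\mathsf E$, the coefficients of $f$ at frequency $\sim n$ are $O(n^3\varepsilon)$ in $L^{5/3}_tl^\infty+L^2_tl^2$. Also $\mathcal L\phi$ costs $n$, and each factor $z$ costs $n^2\varepsilon$. The total is $O(n\ell\log^2(n\ell)\varepsilon^3)$.

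Otherwise, (R2) gives two frequencies of size $A$ with sum $0<|\eta|\lesssim1$, and two of size $A'\ll A$. Here $|\Omega|\sim|\eta|A^4$. Apply Cauchy–Schwarz within each pair and use $\ell^{-1}\sum|\eta|^{-1}\lesssim\log\ell$. By the bound for $H$, the operator $\mathcal L$ costs at most an extra factor $C\ell^{1/10}A^2$. Apart from the factor $\ell^{1/10}(\log\ell)\varepsilon^3$, the contributions are as follows.

- If $A'\sim n$, the undivided symbol is at most $CA^{-3}$. This gives $A^{-7}\cdot A^4n^2\cdot A^2=n^2/A$.
- If $A\sim n$, the undivided symbol is at most $CnA'^{-4}$. This gives $n^{-3}A'^{-4}\cdot n^2A'^{4-2\sigma}\cdot n^2=nA'^{-2\sigma}$.

Both sum to $O(n)$. ∎

### Proof of well-posedness in Theorem 1(b)

Define
$$\hat U_\xi(t)=\exp\Big(\int_0^t\big(i\omega(\xi)+i\theta_\xi-\gamma\big)dt'\Big)\hat u_\xi(0),\qquad W=u-U,$$
and define $\tilde\theta,\tilde U,\tilde W$ likewise. Then $(\mathcal L-\theta-i\gamma)W=F(u)$ and $W(0)=0$.

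Any solution of $(\mathcal L-\theta-i\gamma)W=G$ with $W(0)=0$ satisfies
$$\|W_n\|_{\mathcal X}\lesssim\sup_{\psi\in\mathcal W_n}\Big|\int\psi G\Big|.$$
To see this, solve the transposed equation inward from infinity on each time half-line, with a source of unit norm in $L^1L^2$ or $L^2L^2$. Cut the solution off at $t=0$ by smooth approximations to a step function. By the damping and (6.2), the resulting functions lie in a fixed multiple of $\mathcal W_n$.

Lemma 8 now gives
$$\|W_n\|_{\mathcal X}+\|\tilde W_n\|_{\mathcal X}\lesssim\varepsilon n^{1+\sigma}.\tag{6.4}$$
Let $d_0=\|u(0)-\tilde u(0)\|_{H^{s_0}}$, which we may assume is positive. Choose a dyadic $n_*\sim d_0^{-1/2}$, and put
$$\mathsf w=\sup_{n\le n_*}n^{-1-\sigma}\|W_n-\tilde W_n\|_{\mathcal X},\qquad \vartheta=\sup_{t,\ |\xi|\le2n_*}|\theta_\xi-\tilde\theta_\xi|,\qquad \mathsf d'=\mathsf d+\|U-\tilde U\|_{A^{s_0}}.$$

The difference $W-\tilde W$ has source $F(u)-F(\tilde u)+(\theta-\tilde\theta)\tilde W$. So Lemma 8, (6.1) and (6.4) imply
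$$\mathsf w\lesssim\ell^{-1/4}(\mathsf d+\vartheta).\tag{6.5}$$
Use the formula for $U$ at frequencies up to $n_*$, and the $H^s$ bound on the data together with (6.4) above $n_*$. This gives
$$\mathsf d'\lesssim d_0+n_*^{-\sigma}+\varepsilon\vartheta+\mathsf w.\tag{6.6}$$

Finally,
$$|\hat u_\eta(t)|^2=e^{-2\int_0^t\gamma}|\hat u_\eta(0)|^2+\operatorname{Re}\big(\overline{(\hat u_\eta+\hat U_\eta)}\,\hat W_\eta\big).$$
Insert this in (6.2). Use $|c|\lesssim n_*|\eta|^{-4}$ for the first term and $|c|\lesssim|\eta|^{-3}$ for the second. At frequency $m$, the second term carries the summable weight $m^{-3}m^{2-2\sigma}m^{1+\sigma}=m^{-\sigma}$. Taking differences,
$$\vartheta\lesssim n_*d_0+n_*^{-\sigma}+\varepsilon(\mathsf d'+\mathsf w).\tag{6.7}$$

For large $\ell$, (6.5)–(6.7) give $\mathsf d\lesssim d_0^{\sigma/2}$. Undoing the scaling, there is $t_R>0$ such that smooth mean-zero solutions of (1.1) with data of $H^s$ norm at most $R$ satisfy
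$$\sup_{|t|\le t_R}\|u(t)-\tilde u(t)\|_{H^{s_0}}\le C_R\|u(0)-\tilde u(0)\|_{H^{s_0}}^{\sigma/2}.\tag{6.8}$$

Now let smooth mean-zero data converge in $H^s(\mathbb T)$, and fix $T_0$. By Theorem 2, the solutions are uniformly bounded in $H^s$ on $[-T_0,T_0]$. Finitely many applications of (6.8) show that they are Cauchy in $C([-T_0,T_0];H^{s_0})$.

The data form a precompact subset of $H^s$. Hence (5.1) shows that the high-frequency tails of the solutions tend to zero in $H^s$, uniformly in time and along the sequence. The solutions are therefore Cauchy in $C([-T_0,T_0];H^s)$.

Thus the smooth solution map takes Cauchy sequences to Cauchy sequences, and it extends continuously to $H^s$. The range $s\ge0$ is contained in [K3]. ∎

## 7. Ill-posedness on the circle for $s<-2$

Take $u(0)=2K^2(\cos Kx+\cos(K+1)x)$. For $s<-2$ this tends to zero in $H^s$ as $K\to\infty$. Put
$$\Omega_K=\omega(K+1)-\omega(K)-\omega(1)=(5+o(1))K^4,\qquad t_K=\pi/\Omega_K .$$

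Expand the solution of (1.1) in Picard terms $u^{(j)}$, homogeneous of degree $j$ in the data. The term $u^{(j)}$ has frequencies at most $2jK$. In Duhamel's formula, the factor $j$ from the derivative is offset by the factor $1/(j-1)$ from time integration. The Catalan recursion then gives, for ordinary Fourier coefficients and $0\le t\le t_K$,
$$\|\widehat{u^{(j)}}(t)\|_{l^1}\le4K^2(CK^3t)^{j-1}\le4K^2(C'/K)^{j-1}.$$
For large $K$ the series converges to the smooth solution.

At output frequency $1$ the outermost derivative costs only $1$. So all terms with $j\ge3$ together contribute $O(1/K)$ to $\hat u(t_K,1)$. The linear term contributes nothing, and the quadratic term has modulus
$$2K^4\Big|\int_0^{t_K}e^{i\Omega_Kt}dt\Big|=\frac{4K^4}{\Omega_K}\longrightarrow\frac45 .$$
Thus $\|u(t_K)\|_{H^s}\gtrsim1$ while $t_K\to0$. This completes the proof of Theorem 1. ∎
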